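\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\overline{\operatorname{osc}}}
\newcommand{\var}{\operatorname{var}_\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQn}{\mathcal Q^{(n)}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}

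\begin{document}

\title[A short proof of the spectral gap]{A short proof of the spectral gap and of recurrence asymptotics for some nonuniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varandas proved that, for the nonuniformly expanding maps of Oliveira and Viana and for nearly constant H\"older potentials, the Ruelle-Perron-Frobenius operator has a spectral gap on a space $V_\theta$ of functions of essential bounded variation. We give a short elementary proof, in which an iterate of the normalized operator strictly contracts an equivalent norm on functions of zero mean. No compactness argument or spectral theory is used, and one of the two smallness conditions on the potential is no longer needed. The exponential law for hitting times and the log-normal law for return times follow from the same estimates.
\end{abstract}

\maketitle

\section{Introduction}

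Many statistical properties of an equilibrium state can be read off from the Ruelle-Perron-Frobenius operator, once one has a Banach space on which its leading eigenvalue is isolated. For questions about recurrence it is convenient that this space contain the characteristic functions of cylinders. Mixing estimates then apply directly to the sets being visited, and one can describe both the waiting time before entering a small cylinder and the fluctuations of the return times in the entropy formula of Ornstein and Weiss \cite{OW}.

Oliveira and Viana \cite{OV} constructed equilibrium states for a class of local diffeomorphisms that expand on part of the manifold and may contract slightly elsewhere. These maps have a Markov partition, but cylinders need not shrink and distortion need not be bounded. Varandas \cite{Va} proved a spectral gap for them on the space $V_\theta$ of Paccaut \cite{Pa}, and deduced the two recurrence laws. His proof of the gap uses the positive frequency of hyperbolic times, a Lasota-Yorke inequality for high iterates, approximation by operators of finite rank, and Nussbaum's formula. The peripheral spectrum is then determined from the exactness of the equilibrium state, proved in \cite{VV}.

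For related maps there are spectral gaps on H\"older spaces, under other conditions on the potential. See Arbieto and Matheus \cite{AM}, Castro and Varandas \cite{CV}, and Afonso, Ramos and Siqueira \cite{ARS}, who use projective metrics, and Kloeckner \cite{Kl}, who uses optimal transport. Those results do not concern $V_\theta$, and we know of no proof of the theorem in \cite{Va} other than the original one.

Here we prove that theorem in three steps. Let $P$ be the transfer operator divided by its leading eigenvalue.
\begin{enumerate}
\item Cutting each itinerary at a single place shows that $P^n1$ is bounded away from zero and infinity, and that H\"older functions lie in $V_\theta$.
\item One application of $P$ contracts the variation, up to a multiple of the supremum norm. The point is to estimate the weight $e^\phi$ on each branch by its \emph{infimum}. This avoids a factor $e^{\sup\phi-\inf\phi}$ that is lost at every iterate in \cite{Va}.
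\item If $g\ge0$ has small variation compared with its integral, then an iterate $P^\ell g$ is bounded below. So the positive and negative parts of a function of zero mean partly cancel. Together with (2), this gives a strict contraction.
\end{enumerate}
The argument produces the invariant density and proves that the boundary of the partition has measure zero. It does not need hypothesis (H3b) of \cite{Va}.

The tools have well-known sources. The cut in (1) is a decomposition in the sense of Climenhaga and Thompson \cite{CT}, and is a symbolic version of the hyperbolic times of \cite{ABV,OV}. Lower bounds as in (3) go back to Doeblin, and were used for transfer operators by Lasota and Yorke \cite{LY} and Liverani \cite{Li}. Combining two inequalities into the contraction of one weighted norm is the device of Hairer and Mattingly \cite{HM}. For hitting times we use the recursion of Hirata, Saussol and Vaienti \cite{HSV}. For return times we compare $R_n$ with the measure of a cylinder, as Kontoyiannis \cite{Ko} does. Our contribution is to combine these tools on $V_\theta$, by means of (2).

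Section~\ref{s.statements} contains the statements and Section~\ref{s.prelim} carries out step (1). Steps (2) and (3), which complete the proof of the main theorem, are in Section~\ref{s.gap}. The recurrence laws are derived in Sections~\ref{s.hit} and~\ref{s.return}.

\section{Statement of the results}\label{s.statements}

\subsection{Setting}

Let $f$ be a $C^1$ local diffeomorphism of a compact Riemannian manifold $M$ of positive dimension. We make the following assumptions.
\begin{itemize}
\item[(H1)] There is a family $\cQ=\{Q_1,\dots,Q_r\}$ of disjoint open sets whose closures cover $M$. Any two points of $\bar Q_i$ are joined in $\bar Q_i$ by a curve of uniformly bounded length, and $f$ is injective on $\bar Q_i$. If $f(Q_i)$ meets $Q_j$ then it contains $Q_j$. For some $N\geq 1$ one has $f^N(Q_i)=M$ for all $i$.
\item[(H2)] There are $0\le q<r$, $\sigma>1$ and $L\ge1$ such that $\|Df^{-1}\|\le L$ on $Q_i$ for $i\le q$, and $\|Df^{-1}\|\le\sigma^{-1}$ on $Q_i$ for $i>q$. The constant $L$ is close to $1$, in the sense of \eqref{e.standing} below.
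\end{itemize}
Then $M=f^N(\bar Q_1)$ is connected, so all points have the same number $d$ of preimages. Moreover $d\geq2$, since otherwise $Q_1=M$, $q=0$, and $f$ would be a diffeomorphism that expands volume. The potential $\phi:M\to\mathbb R$ is $\al$-H\"older continuous, $0<\al\le1$, and satisfies
\begin{itemize}
\item[(H3)] $\omega:=\sup\phi-\inf\phi<\log d-\log q$.
\end{itemize}

Let $\cQn$ be the family of \emph{$n$-cylinders}, that is, of nonempty sets $\bigcap_{j=0}^{n-1}f^{-j}(Q_{i_j})$. We identify a cylinder with its word $i_0\dots i_{n-1}$. Given $\ga\in(0,1)$, call a word of length $n\ge1$ \emph{bad} if more than $\ga n$ of its letters are $\le q$. Let $b_n$ be the number of bad $n$-cylinders, and put $b=\limsup b_n^{1/n}$.

Giving weight $1$ to the letters $\le q$ and weight $1-\ga$ to the others, one sees that $b\le(1-\ga)^{-(1-\ga)}(q+r(1-\ga))$. This bound tends to $q$ as $\ga\to1$. So by (H3) we can fix $\ga$ such that the first inequality in
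\begin{equation}\label{e.standing}
b\,e^{\omega}<d,\qquad \eta:=L^{\ga}\sigma^{-(1-\ga)}<1
\end{equation}
holds. The second one is our condition on $L$. Both are among the standing assumptions of \cite[Section~3.1]{Va}. (If $L<1$ there, replace it by $1$.)

\subsection{Conformal measures and equilibrium states}

The Ruelle-Perron-Frobenius operator is
$$
\cL g(x)=\sum_{f(y)=x}e^{\phi(y)}g(y).
$$
Fix a probability $\nu$ and a number $\la>0$ with $\cL^*\nu=\la\nu$. Such a pair exists by the Schauder-Tychonoff theorem, and integrating $\cL1$ gives $de^{\inf\phi}\le\la\le de^{\sup\phi}$.

We shall prove that exactly one invariant probability $\mu$ is absolutely continuous with respect to $\nu$. In the setting of \cite{Va}, Oliveira and Viana \cite{OV} showed that $(f,\phi)$ has a unique equilibrium state, and that it is absolutely continuous with respect to an eigenmeasure of $\cL^*$. With this eigenmeasure as $\nu$, our $\mu$ is therefore the equilibrium state. This identification is the only use we make of \cite{OV}.

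\subsection{The main results}

Write $S_n\phi=\sum_{j<n}\phi\circ f^j$, and put $w(Q)=\sup_Qe^{S_n\phi}$ for $Q\in\cQn$. Let $\osc(g,Q)$ be the essential supremum of $|g(x)-g(y)|$ over $x,y\in Q$, with respect to $\nu$. For $\theta>0$ and $g\in L^\infty(\nu)$ define
$$
\var(g)=\sum_{n\ge1}\theta^n\sum_{Q\in\cQn}w(Q)\,\osc(g,Q),
\qquad \|g\|_\theta=\|g\|_\infty+\var(g),
$$
and let $V_\theta=\{g\in L^\infty(\nu):\|g\|_\theta<\infty\}$. This space is complete, because $\var$ is lower semicontinuous on $L^\infty(\nu)$. The triangle inequality gives $\|g_1g_2\|_\theta\le\|g_1\|_\theta\|g_2\|_\theta$. We write $\|\cdot\|_1$ for the norm of $L^1(\nu)$. We consider any $\theta$ such that
\begin{equation}\label{e.theta}
\max\{\eta^\al\la,\ b\,e^{\sup\phi}\}<\theta^{-1}<\la .
\end{equation}
By \eqref{e.standing} and $\la\ge de^{\inf\phi}$, this range is not empty.

\begin{maintheorem}\label{t.A}
Let $\theta$ satisfy \eqref{e.theta}. Then $V_\theta$ contains the $\al$-H\"older functions and $\cL$ is bounded on $V_\theta$. There are $C>0$, $\xi\in(0,1)$ and $h\in V_\theta$ with $C^{-1}\le h\le C$, $\int h\,d\nu=1$ and $\cL h=\la h$, such that
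\begin{equation}\label{e.gap}
\Big\|\la^{-n}\cL^ng-h\int g\,d\nu\Big\|_\theta\le C\xi^n\|g\|_\theta
\qquad\text{for all } g\in V_\theta,\ n\ge0 .
\end{equation}
In particular $\cL$ is quasi-compact and has a spectral gap on $V_\theta$. The measure $\mu=h\nu$ is the only invariant probability absolutely continuous with respect to $\nu$, and
\begin{equation}\label{e.decay}
\Big|\int\Phi\,(\Psi\circ f^n)\,d\mu-\int\Phi\,d\mu\int\Psi\,d\mu\Big|
\le C\xi^n\|\Phi\|_\theta\|\Psi\|_1
\end{equation}
for all $\Phi\in V_\theta$, $\Psi\in L^1(\nu)$ and $n\ge0$.
\end{maintheorem}

\begin{remark}
Every value of $\theta$ allowed in \cite[Section~4.2]{Va} satisfies \eqref{e.theta}. Indeed, the constants $c>0$ and $\tau\in(0,1)$ of that paper satisfy $\eta<e^{-2c}$ and $b<de^{-c\al}$, and its condition $(\star)$ requires $de^{\sup\phi-c\tau\al}<\theta^{-1}<de^{\inf\phi}$.
\end{remark}

For real $\Phi\in V_\theta$ put $\Phi_0=\Phi-\int\Phi\,d\mu$ and
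$$
\varsigma^2(\Phi)=\int\Phi_0^2\,d\mu+2\sum_{j\ge1}\int\Phi_0\,(\Phi_0\circ f^j)\,d\mu .
$$

\begin{maincorollary}\label{c.CLT}
Under $\mu$, the variables $S_n\Phi_0/\sqrt n$ converge in distribution to $\cN(0,\varsigma^2(\Phi))$. One has $\varsigma(\Phi)=0$ if and only if $\Phi_0=u\circ f-u$ for some measurable $u$.
\end{maincorollary}

We turn to recurrence. Let $\tau_Q(x)=\inf\{k\ge1:f^k(x)\in Q\}$. Let $\cQn(x)$ be the $n$-cylinder containing $x$, and put $R_n(x)=\tau_{\cQn(x)}(x)$.

\begin{maintheorem}\label{t.B}
There are $K,\beta>0$ and families $\cG_n\subset\cQn$ of total $\mu$-measure at least $1-Ke^{-\beta n}$ such that, for every $Q\in\cG_n$,
$$
\sup_{t\ge0}\Big|\mu\Big(\tau_Q>\frac t{\mu(Q)}\Big)-e^{-t}\Big|\le Ke^{-\beta n}.
$$
\end{maintheorem}

\begin{maintheorem}\label{t.C}
If $\varsigma(\phi)>0$ then, under $\mu$, the variables $(\log R_n-nh_\mu(f))/(\varsigma(\phi)\sqrt n)$ converge in distribution to $\cN(0,1)$.
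\end{maintheorem}

\section{Preliminaries}\label{s.prelim}

The letter $C$ denotes positive constants that may change from line to line. They never depend on the iterate, the cylinder or the observable. Put
$$
P=\la^{-1}\cL,\qquad \delta=\la^{-1}e^{\inf\phi}\le\tfrac12,\qquad \kappa=(\theta\la)^{-1}<1 .
$$
The identity $\int Pg\,d\nu=\int g\,d\nu$ extends from continuous to nonnegative Borel functions. Hence $\|Pg\|_1\le\|g\|_1$, and
\begin{equation}\label{e.dual}
\int(g_1\circ f^n)\,g_2\,d\nu=\int g_1\,P^ng_2\,d\nu .
\end{equation}
In particular, images and preimages of $\nu$-null sets are $\nu$-null.

\subsection{Cylinders}\label{ss.cyl}

By (H1), $f$ maps each $(n+1)$-cylinder bijectively onto the $n$-cylinder obtained by deleting its first letter. So, for $Q\in\cQn$, the map $f^n$ is injective on $Q$, and $f^\ell(Q)=M$ for $\ell\ge n+N$. Therefore
\begin{equation}\label{e.ind}
P^n1_Q\le\la^{-n}w(Q),\qquad P^\ell1_Q\ge\delta^\ell\quad\text{for }\ell\ge n+N .
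\end{equation}
Integrating, we get
\begin{equation}\label{e.mass}
\delta^{n+N}\le\nu(Q)\le\la^{-n}w(Q).
\end{equation}

The set $\partial=M\setminus\bigcup_iQ_i$ has empty interior, and $f(\partial)\subset\partial$. Indeed, if $x\in\bar Q_i$ and $f(x)\in Q_j$, then $f(Q_i)$ meets $Q_j$ and so contains $f(x)$. Injectivity on $\bar Q_i$ then gives $x\in Q_i$. Consequently, if $x\notin\partial$, every point of $f^{-n}(x)$ lies in an $n$-cylinder.

\begin{lemma}\label{l.diam}
If $Q\in\cQn$ is not bad then $\diam Q\le C\eta^n$.
\end{lemma}

\begin{proof}
Let $Q$ have word $i_0\dots i_{n-1}$ and let $x,y\in Q$. Join $f^{n-1}(x)$ to $f^{n-1}(y)$ by a curve of length at most $C$ in $\bar Q_{i_{n-1}}$. Since $f(\bar Q_{i_j})\supset\bar Q_{i_{j+1}}$, we can pull it back by $(f|\bar Q_{i_j})^{-1}$ for $j=n-2,\dots,0$, and we obtain a curve from $x$ to $y$. Each step multiplies the length by at most $L$ if $i_j\le q$, and by at most $\sigma^{-1}$ otherwise. The product of these factors is at most $\sigma\eta^n$.
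\end{proof}

\subsection{Partition sums}

Let $Z_n=\sum_{Q\in\cQn}w(Q)$.

\begin{proposition}\label{p.Z}
There is $C_0\ge1$ such that $C_0^{-1}\le P^n1\le\la^{-n}Z_n\le C_0$ everywhere on $M$, for all $n\ge1$.
\end{proposition}

\begin{proof}
Put $u_n=\min\cL^n1$. Call a cylinder \emph{hyperbolic} if no suffix of its word, including the whole word, is bad. Let $G_k$ be the sum of $w(Q)$ over the hyperbolic $k$-cylinders, and set $G_0=b_0=1$.

If $Q$ is a hyperbolic $k$-cylinder then $\diam f^j(Q)\le C\eta^{k-j}$ for $0\le j<k$, by Lemma~\ref{l.diam}. So $S_k\phi$ varies by at most $C$ on $Q$. Given $z\in M$, choose in each such $Q$ a point $y_Q$ with $f^{k+N}(y_Q)=z$. Then
$$
G_k\le C\sum_Qe^{S_{k+N}\phi(y_Q)}\le C\cL^{k+N}1(z)\le C\cL^k1(z).
$$
Hence $G_k\le Cu_k$.

Now remove from an arbitrary $n$-cylinder its longest bad suffix, and let $m$ be the length of that suffix ($m=0$ if there is none). What remains is empty or hyperbolic, because the concatenation of two bad words is bad. Also $u_n\ge(de^{\inf\phi})^mu_{n-m}$, because $\cL1\ge de^{\inf\phi}$. By \eqref{e.standing},
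$$
Z_n\le\sum_{m=0}^nG_{n-m}\,b_m\,e^{m\sup\phi}
\le Cu_n\sum_{m\ge0}b_m\Big(\frac{e^\omega}d\Big)^m\le Cu_n .
$$
Finally, $\cL^n1\le Z_n$ outside $\partial$, hence everywhere by continuity. Since $\int\cL^n1\,d\nu=\la^n$, we get $u_n\le\la^n\le\max\cL^n1\le Z_n\le Cu_n$.
\end{proof}

\begin{corollary}\label{c.holder}
The sum $D=\sum_{n\ge1}\theta^n\sum_{Q\in\cQn}w(Q)(\diam Q)^\al$ is finite. In particular, $\al$-H\"older functions belong to $V_\theta$.
\end{corollary}

\begin{proof}
The bad cylinders contribute at most $Cb_ne^{n\sup\phi}$ to the inner sum. The others contribute at most $C\eta^{\al n}Z_n\le C(\eta^\al\la)^n$. Now use \eqref{e.theta}.
\end{proof}

\begin{corollary}\label{c.null}
$\nu(\partial)=0$. Hence each $\cQn$ is a partition of $M$ modulo $\nu$.
\end{corollary}

\begin{proof}
Let $W=f^{-N}(\partial)\setminus\partial$. The sets $f^{-kN}(W)$, $k\ge0$, are disjoint because $f(\partial)\subset\partial$. By \eqref{e.dual}, each has measure $\int_WP^{kN}1\,d\nu\ge C_0^{-1}\nu(W)$. So $\nu(W)=0$. On the other hand, $f^N(Q_1)=M$ gives $\nu(W)=\int_\partial P^N1_{M\setminus\partial}\,d\nu\ge\delta^N\nu(\partial)$.
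\end{proof}

\section{The spectral gap}\label{s.gap}

\subsection{Continuity of the operator}

Clearly $P$ is bounded on $L^\infty(\nu)$. So the next inequality shows that it is bounded on $V_\theta$.

\begin{lemma}\label{l.onestep}
There is $A>0$ such that $\var(Pg)\le\kappa\var(g)+A\|g\|_\infty$ for all $g\in V_\theta$.
\end{lemma}

\begin{proof}
On a cylinder $Q\in\cQn$, the function $\cL g$ is the sum of the functions $(e^\phi g)\circ(f|R)^{-1}$ over the cylinders $R\in\cQ^{(n+1)}$ with $f(R)=Q$. For such an $R$ let $a=\inf_Re^\phi$. Since $f$ maps $R$ onto $Q$,
$$
a\,w(Q)\le w(R).
$$
On $R$ we have $e^\phi g=a(g+vg)$, where $0\le v=e^\phi/a-1\le C(\diam R)^\al$. Therefore
$$
w(Q)\,\osc(\cL g,Q)\le\sum_{f(R)=Q}w(R)\Big[\osc(g,R)+C\|g\|_\infty(\diam R)^\al\Big].
$$
Multiply by $\la^{-1}\theta^n=\kappa\theta^{n+1}$ and sum over $Q$ and $n$. Each $R$ occurs once, so the lemma holds with $A=C\kappa D$.
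\end{proof}

\subsection{Contraction and decay of correlations}

Since $\la^{-n}=\kappa^n\theta^n$, the definition of $\var$ and \eqref{e.mass} give, for $n\geq1$,
\begin{equation}\label{e.level}
\sum_{Q\in\cQn}\nu(Q)\,\osc(g,Q)\le\sum_{Q\in\cQn}\la^{-n}w(Q)\,\osc(g,Q)\le\kappa^n\var(g).
\end{equation}
This yields an upper and a lower bound for the iterates.

\begin{lemma}\label{l.bounds}
Let $g\in V_\theta$.
\begin{enumerate}
\item[(a)] For all $n\ge0$, $\ \|P^ng\|_\infty\le\kappa^n\|g\|_\theta+C_0\delta^{-n-N}\|g\|_1$.
\item[(b)] If $g\ge0$ and $\ell>N$, then $P^\ell g\ge\delta^\ell\big(\int g\,d\nu-\kappa^{\ell-N}\var(g)\big)$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $n=0$ is trivial. Almost everywhere on $Q\in\cQn$ we have $|g|\le\osc(g,Q)+\|g\|_1/\nu(Q)$. By \eqref{e.ind} and \eqref{e.mass},
$$
\|P^ng\|_\infty\le\sum_{Q\in\cQn}\la^{-n}w(Q)\big[\osc(g,Q)+\delta^{-n-N}\|g\|_1\big].
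$$
Now apply \eqref{e.level} and Proposition~\ref{p.Z}.

(b) For $Q\in\cQ^{(\ell-N)}$ let $g_Q$ be the essential infimum of $g$ on $Q$. By \eqref{e.ind},
$$
P^\ell g\ge\delta^\ell\sum_Qg_Q\ge\delta^\ell\sum_Q\nu(Q)\,g_Q
\ge\delta^\ell\Big(\int g\,d\nu-\sum_Q\nu(Q)\,\osc(g,Q)\Big).
$$
Now apply \eqref{e.level}.
\end{proof}

\begin{proposition}\label{p.contract}
There are $C>0$ and $\xi\in(0,1)$ such that $\|P^ng\|_\theta\le C\xi^n\|g\|_\theta$ for all $n\geq0$ and all $g\in V_\theta$ with $\int g\,d\nu=0$.
\end{proposition}

\begin{proof}
Iterating Lemma~\ref{l.onestep} gives
$$
\var(P^mg)\le\kappa^m\var(g)+A\sum_{j<m}\kappa^{m-1-j}\|P^jg\|_\infty .
$$
By Lemma~\ref{l.bounds}(a) there are then constants $B_m>0$ such that
$$
\|P^mg\|_\theta\le(2\kappa+Am)\kappa^{m-1}\|g\|_\theta+B_m\|g\|_1 .
$$
Fix $m$ with $(2\kappa+Am)\kappa^{m-1}\le\frac12$ and put $B=B_m$. Since $P$ does not increase $\|\cdot\|_1$, every positive multiple $\ell$ of $m$ satisfies
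\begin{equation}\label{e.strong}
\|P^\ell g\|_\theta\le\tfrac12\|g\|_\theta+2B\|g\|_1 .
\end{equation}
Fix such an $\ell>N$ with $32B\kappa^{\ell-N}\le1$, and put $\vep=\delta^\ell<1$.

Let $g$ be real with zero mean. Its positive and negative parts satisfy $\int g^\pm d\nu=\frac12\|g\|_1$ and $\var(g^\pm)\le\|g\|_\theta$. By Lemma~\ref{l.bounds}(b), both $P^\ell g^+$ and $P^\ell g^-$ are bounded below by the constant $t=\vep\big(\frac12\|g\|_1-\frac1{32B}\|g\|_\theta\big)$. Writing $P^\ell g=(P^\ell g^+-t)-(P^\ell g^--t)$, we obtain
\begin{equation}\label{e.weak}
\|P^\ell g\|_1\le\|g\|_1-2t=(1-\vep)\|g\|_1+\frac\vep{16B}\|g\|_\theta .
\end{equation}
The norm $\|g\|_*=\|g\|_1+\frac\vep{4B}\|g\|_\theta$ is equivalent to $\|\cdot\|_\theta$. By \eqref{e.strong} and \eqref{e.weak},
$$
\|P^\ell g\|_*\le\Big(1-\frac\vep2\Big)\|g\|_1+\frac34\cdot\frac\vep{4B}\|g\|_\theta
\le\Big(1-\frac\vep4\Big)\|g\|_* .
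$$
As $P$ is bounded and preserves real functions of zero mean, the claim follows for real $g$, with $\xi=(1-\vep/4)^{1/\ell}$. For complex $g$, treat the real and imaginary parts separately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
The first assertions are Corollary~\ref{c.holder} and Lemma~\ref{l.onestep}. The function $P1-1$ has zero mean and $P^{n+1}1-P^n1=P^n(P1-1)$. So $P^n1$ converges in $V_\theta$, by Proposition~\ref{p.contract}. The limit $h$ satisfies $Ph=h$ and $\int h\,d\nu=1$, and $C_0^{-1}\le h\le C_0$ by Proposition~\ref{p.Z}.

Applying Proposition~\ref{p.contract} to $g-h\int g\,d\nu$ gives \eqref{e.gap}. Thus $V_\theta$ is the direct sum of the invariant subspaces $\mathbb Ch$ and $\{g:\int g\,d\nu=0\}$. On the first, $\cL$ is multiplication by $\la$. On the second, its spectral radius is at most $\xi\la$. This is the spectral gap.

By \eqref{e.dual}, a probability $g\nu$ is invariant if and only if $Pg=g$. H\"older functions are dense in $L^1(\nu)$ and $P$ is a contraction there, so \eqref{e.gap} implies that $P^ng\to h\int g\,d\nu$ in $L^1(\nu)$ for every integrable $g$. Hence $h\nu$ is the only absolutely continuous invariant probability.

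Finally, by \eqref{e.dual}, the difference on the left of \eqref{e.decay} equals
$$
\int\Big(P^n(\Phi h)-h\int\Phi h\,d\nu\Big)\Psi\,d\nu .
$$
By \eqref{e.gap}, its absolute value is at most $C\xi^n\|h\|_\theta\|\Phi\|_\theta\|\Psi\|_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.CLT}]
We use Gordin's theorem \cite{Go}; see also \cite{Li2}. Let $\mu$ be ergodic, let $\widehat P$ be the adjoint of $g\mapsto g\circ f$ on $L^2(\mu)$, and let $\Phi_0\in L^2(\mu)$ be real and centred, with $\sum_n\|\widehat P^n\Phi_0\|_{L^2(\mu)}<\infty$. The theorem asserts that $S_n\Phi_0/\sqrt n$ converges in distribution to $\cN(0,\varsigma^2)$, and that $\varsigma=0$ only if $\Phi_0=u\circ f-u$ with $u\in L^2(\mu)$.

In our case $\mu$ is mixing, by \eqref{e.decay} and the density of $V_\theta$ in $L^1(\nu)$. Moreover $\widehat P^n\Phi_0=h^{-1}P^n(h\Phi_0)$ decays exponentially in $L^\infty$, so the theorem applies. Conversely, if $\Phi_0=u\circ f-u$ with $u$ measurable, then $S_n\Phi_0/\sqrt n\to0$ in probability, and so $\varsigma(\Phi)=0$.
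\end{proof}

\section{The exponential law for hitting times}\label{s.hit}

\begin{lemma}\label{l.mix}
There are $\rho,\xi\in(0,1)$ such that, for all $Q\in\cQn$, all Borel sets $F$ and all $j\ge0$,
$$
C^{-1}\delta^n\le\mu(Q)\le C\rho^n,\qquad
|\mu(Q\cap f^{-j}F)-\mu(Q)\mu(F)|\le C\xi^j\mu(F).
$$
\end{lemma}

\begin{proof}
Since $d\ge2$, the point $f(x)$ has a preimage other than $x$. By Proposition~\ref{p.Z},
$$
\la^{-1}e^{\phi(x)}P^k1(x)\le P^{k+1}1(f(x))-\delta C_0^{-1}\le\rho\,P^{k+1}1(f(x)),
$$
where $\rho=1-\delta C_0^{-2}$. Take $x=f^k(y)$ and multiply over $0\le k<n$. This gives $\la^{-n}e^{S_n\phi(y)}\le C_0\rho^n$ for all $y$, so $w(Q)\le C_0(\rho\la)^n$. The bounds on $\mu(Q)$ now follow from \eqref{e.mass}.

The measure $\mu$ does not depend on $\theta$, so we may choose $\theta$ in \eqref{e.theta} with $\theta\la\rho<1$. The function $1_Q$ oscillates on at most one cylinder of each length. Hence $\var(1_Q)\le C_0\sum_k(\theta\la\rho)^k\le C$, and the last claim follows from \eqref{e.decay} and $\nu\le C_0\mu$.
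\end{proof}

Fix $\zeta\in(0,1)$ with $r^\zeta\rho<1$. Let $\cG_n$ consist of the $Q\in\cQn$ such that $Q\cap f^{-j}Q=\emptyset$ for $1\le j\le\zeta n$. The word of any other $n$-cylinder has a period $j\le\zeta n$, so there are at most $nr^{\zeta n}$ of them. Their total measure is at most $Cn(r^\zeta\rho)^n$, which is exponentially small. For $Q\in\cG_n$, $p=\mu(Q)$ and $s\ge0$, Lemma~\ref{l.mix} gives
\begin{equation}\label{e.short}
\mu(Q\cap\{\tau_Q\le s\})\le\sum_{\zeta n<j\le s}\mu(Q\cap f^{-j}Q)\le p\,(sp+C\xi^{\zeta n}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.B}]
Let $Q\in\cG_n$, $p=\mu(Q)$ and $a_k=\mu(\tau_Q>k)$, so that $a_0=1$. Since $\{\tau_Q>k+1\}=f^{-1}(\{\tau_Q>k\}\setminus Q)$, we have
\begin{equation}\label{e.rec}
a_k-a_{k+1}=\mu(Q\cap\{\tau_Q>k\}).
\end{equation}
Put $\Delta=n^2$. The set $f^{-\Delta}\{\tau_Q>k-\Delta\}$ contains $\{\tau_Q>k\}$ and differs from it only inside $\{\tau_Q\le\Delta\}$, which has measure at most $\Delta p$. So \eqref{e.short} and Lemma~\ref{l.mix} give
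$$
|\mu(Q\cap\{\tau_Q>k\})-pa_k|\le p\,E,\qquad
E=2\Delta p+C\xi^{\zeta n}+C\xi^\Delta/p .
$$
By \eqref{e.rec}, $|a_{k+1}-e^{-p}a_k|\le pE+p^2/2$. Summing a geometric series and using $1-e^{-p}\ge p/2$, we find $|a_k-e^{-pk}|\le2E+p$ for all $k$. With $k=\lfloor t/p\rfloor$ this yields
$$
|\mu(\tau_Q>t/p)-e^{-t}|\le2E+2p\le C\big(n^2\rho^n+\xi^{\zeta n}+\xi^{n^2}\delta^{-n}\big),
$$
which is exponentially small in $n$.
\end{proof}

\section{Log-normal fluctuations of return times}\label{s.return}

Consider the random variables
$$
U_n(x)=\mu(\cQn(x))\,\la^ne^{-S_n\phi(x)},\qquad T_n(x)=\mu(\cQn(x))\,R_n(x).
$$

\begin{lemma}\label{l.tight}
The sequences $\log U_n$ and $\log T_n$ are bounded in probability under $\mu$.
\end{lemma}

\begin{proof}
We have $\int U_n^{-1}d\mu\le\la^{-n}Z_n\le C_0$. Also $P^n(1_Q\la^ne^{-S_n\phi})\le1$ for $Q\in\cQn$, so
$$
\int U_n\,d\mu\le C_0\sum_{Q\in\cQn}\mu(Q)\int_Q\la^ne^{-S_n\phi}\,d\nu\le C_0 .
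$$
The claim for $U_n$ follows from Markov's inequality.

Identity \eqref{e.rec} holds for every cylinder. Summing it over $k$ gives Kac's bound $\int_Q\tau_Q\,d\mu\le1$, and hence $\int T_n\,d\mu\le1$. In the other direction, sum \eqref{e.short} with $s=t/\mu(Q)$ over $Q\in\cG_n$, and add the measure of the remaining cylinders. This gives $\mu(T_n\le t)\le t+o(1)$ as $n\to\infty$, for every $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
By \eqref{e.level}, every H\"older function is an $L^1$ limit of linear combinations of characteristic functions of cylinders. So $\cQ$ generates modulo $\mu$, and the Shannon-McMillan-Breiman theorem gives $-\frac1n\log\mu(\cQn(x))\to h_\mu(f)$ almost everywhere. Since $\frac1n\log U_n\to0$ in probability, Birkhoff's theorem shows that $h_\mu(f)=\log\la-\int\phi\,d\mu$. Therefore
$$
\log R_n-nh_\mu(f)=-\Big(S_n\phi-n\int\phi\,d\mu\Big)+\log T_n-\log U_n .
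$$
Divide by $\varsigma(\phi)\sqrt n$. The last two terms tend to zero in probability by Lemma~\ref{l.tight}. The first converges in distribution to $\cN(0,1)$ by Corollary~\ref{c.CLT}, since $\phi\in V_\theta$.
\end{proof}

\end{document}
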